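# The exact hitting time and the Gaussian window for orientability of random hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $(w,k)$-orientation of an $h$-uniform hypergraph assigns every edge to $w$ of its vertices so that no vertex receives more than $k$ edges. Gao and Wormald located the threshold for this property to within $o(n)$ edges for large $k$, and Lelarge did so for all parameters. We prove that, for all $h>w\ge1$ and $k\ge1$, the random hypergraph process a.a.s. loses orientability at exactly the step at which its core becomes overloaded. More strongly, at every step of the process, the number of assignments that cannot be made equals the positive part of the excess of the core. Unless $h-w=k=1$, we also prove that the hitting time is asymptotically normal, with an explicit variance of order $n$.

## 1. Introduction

Fix integers $h>w\ge1$ and $k\ge1$, and put $r=h-w$. A *partial orientation* of an $h$-uniform hypergraph $H$ assigns each edge to at most $w$ of its vertices, with at most $k$ edges assigned to each vertex. If $H$ has $m$ edges, its *deficiency* $\operatorname{def}(H)$ is $wm$ minus the largest number of assignments in a partial orientation. Thus $H$ is $(w,k)$-orientable if and only if $\operatorname{def}(H)=0$.

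The vertex set $K_V$ of the *core*, called the $(w,k+1)$-core in [8], is the largest set in which every vertex lies in more than $k$ edges $e$ with $|e\cap K_V|>r$. The *excess* of the core is
$$X(H)=\sum_e(|e\cap K_V|-r)^+-k|K_V|.$$
The condition $X(H)\le0$ is property $\mathcal T$ of [8]. It is necessary for orientability.

Let $H_m$ consist of the first $m$ sets in a uniformly random ordering of the $h$-subsets of $[n]$. Put
$$\tau=\min\{m:H_m\text{ is not $(w,k)$-orientable}\},\qquad \tau_{\rm core}=\min\{m:X(H_m)>0\}.$$
We write a.a.s. for "with probability tending to 1 as $n\to\infty$".

### Previous results

The limit of $\tau/n$ was determined in the following cases:

- $h=2$, by Cain, Sanders and Wormald [1] and by Fernholz and Ramachandran [4];
- $w=k=1$, by Dietzfelbinger et al. [3], Fountoulakis and Panagiotou [6], and Frieze and Melsted [7];
- all $h,w$ and sufficiently large $k$, by Gao and Wormald [8], who showed that $\tau$ and $\tau_{\rm core}$ agree up to $o(n)$;
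- $w=1$, by Fountoulakis, Khosla and Panagiotou [5];
- all $h,w,k$, by Lelarge [12].

Lelarge also determined $\operatorname{def}(H_{\lfloor cn\rfloor})$ up to $o(n)$. Leconte, Lelarge and Massoulié [11] extended these laws of large numbers to more general capacities.

Finer results exist in special cases. For $w=k=1$ and a fixed edge density, Frieze and Melsted [7] show that the incidence graph of the core a.a.s. has a matching saturating its smaller side. This is the identity of Theorem 1 below at a single time; see [13] for related results on XORSAT. For graphs, Janson and Luczak [10] prove a central limit theorem for the size of the core. Dembo and Montanari [2] determine the window of a different transition, the appearance of the 2-core.

### New results

**Theorem 1 (exact deficiency and hitting time).** For all fixed $h>w\ge1$ and $k\ge1$, a.a.s.
$$\operatorname{def}(H_m)=\max\{X(H_m),0\}\qquad\text{simultaneously for all }0\le m\le\binom nh.$$
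In particular, $\tau=\tau_{\rm core}$ a.a.s.

When $k=r=1$, the orientability threshold is that of the giant component (see [12]). In all other cases, that is, when $kr\ge2$, we find the limit law of $\tau$. Let
$$Q(t)=\mathbb P(\mathrm{Po}(t)\ge k),\qquad R(y)=\mathbb P(\mathrm{Bin}(h-1,y)\ge r),\qquad c_0=\min_{t>0}\frac{t}{hR(Q(t))}.$$
For $c>c_0$, let $\xi$ be the largest solution of $\xi=hcR(Q(\xi))$. Put $p=Q(\xi)$ and $q=R(p)$, so that $\xi=hcq$. With $D\sim\mathrm{Po}(\xi)$ and $B\sim\mathrm{Bin}(h,p)$, define
$$\gamma(c)=\mathbb E(B-r)^+,\qquad \varphi(c)=c\gamma(c)-k\,\mathbb P(D>k),$$
$$\nu(c)=\operatorname{Var}\big[(D-k)^+\big]+c\operatorname{Var}\big[(B-r)^+\big]-\xi p .$$
We show below that $\nu>0$ and that $\varphi$ has a unique zero $c^*$. This zero is the threshold constant of [12]. Set
$$\sigma=\sqrt{\nu(c^*)}\big/\gamma(c^*).$$

**Theorem 2 (Gaussian window).** Let $kr\ge2$, and let $\mathcal N$ be a standard normal variable.

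1. We have $(\tau-c^*n)/\sqrt n\xrightarrow{d}\sigma\mathcal N$. Equivalently, for fixed $x\in\mathbb R$ and $m=c^*n+x\sqrt n+o(\sqrt n)$,
$$\mathbb P\big(H_m\text{ is $(w,k)$-orientable}\big)\to\mathbb P(\mathcal N>x/\sigma).$$
2. For the same $m$, we have $\operatorname{def}(H_m)/\sqrt n\xrightarrow{d}\gamma(c^*)(x+\sigma\mathcal N)^+$.
3. If $m/n\to c>c^*$, then $(\operatorname{def}(H_m)-n\varphi(m/n))/\sqrt n\xrightarrow{d}\sqrt{\nu(c)}\,\mathcal N$.

For example, $(c^*,\sigma)$ is approximately $(1.794,0.62)$ for $(h,w,k)=(2,1,2)$, $(0.918,0.32)$ for $(3,1,1)$, and $(1.828,0.43)$ for $(3,2,4)$.

Theorem 1 replaces the $o(n)$ errors in [8, 12] by an exact identity along the whole process. Theorem 2 gives the width and the shape of the transition. To my knowledge, the hitting-time identity and the limit law of $\tau$ are new even for $k$-orientability of random graphs with $k\ge2$.

### Method

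The deficiency is the maximum of a set function $f$, and we must show that the empty set or the core attains it. We exclude sets close to either of these by counting. For the remaining sets, we apply the law of large numbers of [11, 12] to a slightly percolated core. The first-order effect of the percolation shows that a maximiser has a boundary of size $o(n)$, which contradicts the expansion of the core.

For Theorem 2 we peel with random marks, a two-sided form of the random lifetimes of Janson and Luczak [9, 10]. The excess is the value of a random function near a stationary point of its mean. The additional noise introduced by the marks is independent of the hypergraph and can be divided out.

## 2. Preliminaries

We mostly work with the process $H'_m$ whose edges are independent uniform elements of $[n]^h$. Intersections are then counted with multiplicity, and each of the $h$ positions of an edge can carry one assignment.

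### 2.1 The incidence graph

The incidence multigraph has a *node* for every vertex and every edge, and a *link* for every position of every edge. Put $\kappa(u)=k$ for vertex nodes and $\kappa(u)=r$ for edge nodes. Functions on nodes are extended to sets by summation. For a node set $U$, let $\ell(U)$ be the number of links inside $U$, and put
$$f(U)=\ell(U)-\kappa(U).$$
The function $f$ is supermodular: $f(U\cup U')+f(U\cap U')\ge f(U)+f(U')$.

Consider the network with capacity $w$ from a source to each edge node, capacity 1 on each link, and capacity $k$ from each vertex node to a sink. The cut with $U$ on the source side has capacity $wm-f(U)$. By the max-flow min-cut theorem, as in [8],
$$\operatorname{def}(H)=\max_U f(U).\tag{1}$$

We identify the core with the largest node set $K=K_V\cup K_E$ in which each node $u$ has more than $\kappa(u)$ links into $K$. Then $f(K)=X(H)$. In an inclusion-minimal maximiser $U$ of $f$, every node $u$ has more than $\kappa(u)$ links into $U$. Hence $U\subseteq K$.

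For $u\in K$, let $d(u)$ be its degree inside $K$, and put $\omega(u)=d(u)-\kappa(u)\ge1$. For $T\subseteq K$,
$$f(K\setminus T)-f(K)=\ell(T)-\omega(T).\tag{2}$$
Call $T\subseteq K$ a *defect* if it is inclusion-minimal subject to $\ell(T)>\omega(T)$. A defect is connected, satisfies $\ell(T)\ge|T|+1$, and each of its nodes $u$ has at least $\omega(u)+1$ links into it. By (2), if $U\subseteq K$ and $f(U)>f(K)$, then $K\setminus U$ contains a defect.

If $k=r=1$, then $\omega(T)\ge d(T)/2\ge\ell(T)$ for all $T\subseteq K$. So $K$ is a maximiser, and Theorem 1 holds deterministically. **From now on, $kr\ge2$.**

### 2.2 The fixed point

Consider
$$\theta(t)=\frac{d\log R(Q(t))}{d\log t}=\frac{k\,\mathbb P(\mathrm{Po}(t)=k)}{\mathbb P(\mathrm{Po}(t)\ge k)}\cdot\frac{r\,\mathbb P(\mathrm{Bin}(h-1,Q(t))=r)}{\mathbb P(\mathrm{Bin}(h-1,Q(t))\ge r)}.$$
The first factor decreases strictly from $k$ to $0$. The second is positive and non-increasing, with limit $r$ as $t\to0$. So $\theta$ decreases strictly from $kr\ge2$ to $0$.

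It follows that $t/(hR(Q(t)))$ first decreases strictly and then increases strictly, and tends to infinity at both ends. For $c>c_0$, the equation $t=hcR(Q(t))$ therefore has exactly two positive roots $\xi_-<\xi$, both smooth in $c$. Moreover,
$$hcR(Q(t))-t\ \text{ is positive on }(\xi_-,\xi)\text{ and negative on }(0,\xi_-)\cup(\xi,\infty),\tag{3}$$
and
$$\theta(\xi)=\frac{\xi Q'(\xi)}p\cdot\frac{pR'(p)}q<1.\tag{4}$$

Define
$$\Phi(x,y)=\mathbb E(\mathrm{Po}(hcx)-k)^++c\,\mathbb E(\mathrm{Bin}(h,y)-r)^+-hcxy.$$
Its partial derivatives are $hc(Q(hcx)-y)$ and $hc(R(y)-x)$. Since $\mathbb E(D-k)^+=\xi p-k\mathbb P(D>k)$, we get
$$\nabla\Phi(q,p)=0,\qquad \Phi(q,p)=\varphi(c),\qquad \varphi'(c)=\gamma(c)>0.\tag{5}$$
For the last identity, differentiate in $c$ and use the first.

Differentiating $c\,\mathbb E(\mathrm{Bin}(h,Q(t))-r)^+-k\mathbb P(\mathrm{Po}(t)>k)$ in $t$ gives
$$\varphi(c)=\int_0^\xi Q'(t)\big(hcR(Q(t))-t\big)\,dt.$$
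So $\varphi$ has a negative limit as $c\downarrow c_0$. As $c\to\infty$, we have $\xi\to\infty$ and $\varphi(c)\to\infty$. Thus $\varphi$ has a unique zero $c^*>c_0$.

## 3. The core and its excess

In this section $c=m/n$ lies in a fixed compact interval $I\subset(c_0,\infty)$, and $N=hm$. Implicit constants are uniform on $I$.

### 3.1 Peeling with marks

Attach $N$ half-links to independent uniform vertices, and attach $h$ half-links to each edge node. A uniform perfect matching between the two sides produces $H'_m$. We generate this matching as follows.

Give each half-link an independent uniform mark in $(0,1)$. Each side has a *level*, initially 1. A node $u$ is *light* if it has at most $\kappa(u)$ unmatched half-links. Repeat these steps until everything is matched:

1. Select an unmatched half-link, at a light node if possible, by a fixed rule that ignores marks and levels.
2. Match it to the unmatched half-link with the largest mark on the other side.
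3. Lower the level of that other side to this mark.

By induction, given the attachments, the pairs formed and the levels so far, the unmatched marks are independent and uniform below the level of their side. Suppose that $j$ half-links remain on each side before a step. Then the partner is uniform among $j$ candidates, and one level is multiplied by a factor distributed as the maximum of $j$ uniform variables. This factor is independent of the partner and of the past. So the matching is uniform, and the factors are independent of each other and of $H'_m$.

Let $x_j$ and $y_j$ be the vertex-side and edge-side levels when $j$ half-links remain on each side. Put $\Pi_j=x_jy_j$. We have shown:

**(P1)** The sequence $(\Pi_j)$ is independent of $H'_m$. The variables $\Pi_0<\dots<\Pi_{N-1}$ are distributed as the order statistics of $N$ independent uniform variables, and $\Pi_N=1$.

Let $J$ be the value of $j$ at the first moment when no light node has an unmatched half-link. Up to this moment the procedure is the usual peeling algorithm. The remaining half-links are therefore exactly those of the links inside $K$. Hence:

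**(P2)** We have $J=\ell(K)$. Given $K$ and its degrees $d(u)$, the links inside $K$ form a uniform matching between $J$ half-links on each side.

Let $D_v(x)$ count all half-links at the vertex $v$, matched or not, with mark less than $x$. Define $B_e(y)$ likewise for an edge $e$. Until a half-link at $v$ is selected in step 1, the number of unmatched half-links at $v$ is $D_v(x_j)$. During peeling, selections occur only at light nodes.

So for $j\ge J$, the vertex $v$ is non-light exactly when $D_v(x_j)>k$, and it then has $D_v(x_j)$ unmatched half-links. The analogous statement holds for edges. Put
$$L_V(x)=\sum_vD_v(x)\mathbf 1\{D_v(x)>k\},\qquad L_E(y)=\sum_eB_e(y)\mathbf 1\{B_e(y)>r\}.$$
Then
$$L_V(x_j)\le j\quad\text{and}\quad L_E(y_j)\le j\qquad(j\ge J),\tag{6}$$
with equality in both at $j=J$.

**Lemma 3.** With probability $1-O(n^{-2})$, the following hold.

1. $|x_J-q|+|y_J-p|=O(n^{-0.4})$.
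2. $J=\xi pn+O(n^{0.6})$. For each $i>k$, the core has $n\mathbb P(D=i)+O(n^{0.6})$ vertex nodes of degree $i$. For each $i>r$, it has $m\mathbb P(B=i)+O(n^{0.6})$ edge nodes of degree $i$.

*Proof.* With the stated probability, the following hold up to errors $O(n^{0.6})$, uniformly in $x,y,i,j$:
$$L_V(x)\approx NxQ(hcx),\qquad L_E(y)\approx NyR(y),\qquad N\Pi_j\approx j,$$
$$\#\{v:D_v(x)\ge i\}\approx n\mathbb P(\mathrm{Po}(hcx)\ge i),\qquad \#\{e:B_e(y)\ge i\}\approx m\mathbb P(\mathrm{Bin}(h,y)\ge i).$$
For $\Pi_j$, use (P1) and Hoeffding's inequality. Each of the other quantities has the displayed mean up to $O(1)$, changes by $O(1)$ when one half-link is resampled, and is monotone in $x$ or $y$. The bounded differences inequality on a grid of mesh $1/n$ therefore suffices.

Assume these estimates. Whenever $j\ge J$ and both levels are bounded away from zero, (6) gives
$$y_j\ge Q(hcx_j)-O(n^{-0.4}),\qquad x_j\ge R(y_j)-O(n^{-0.4}).\tag{7}$$
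At $j=J$ both are equalities up to $O(n^{-0.4})$.

Let $t=(\xi_-+\xi)/2$. We claim that $hcx_j>t$ and $y_j>Q(t)/2$ for all $j\ge J$. This holds initially. Consider a first failure. Since $\Pi_{j+1}-\Pi_j=o(1)$ and $\Pi_{j+1}$ is bounded away from zero, the levels change by $o(1)$ in that step. Thus (7) applies, and $hcx_j\ge t-o(1)$. It gives $y_j\ge Q(t)-o(1)$, and then $hcx_j\ge hcR(Q(t))-o(1)>t$ by (3). So there is no failure.

Consequently $hcx_J>t$ and $hcR(Q(hcx_J))-hcx_J=O(n^{-0.4})$. By (3) and (4), $\xi$ is the only zero in $[t,hc]$ of the function in (3), and it is simple. Hence $hcx_J=\xi+O(n^{-0.4})$, which gives part 1. Part 2 follows by evaluating the displayed estimates at $x_J$ and $y_J$. ∎

### 3.2 A central limit theorem for the excess

**Proposition 4.** If $m/n\to c_\infty>c_0$, then $\nu(c_\infty)>0$ and
$$\frac{X(H'_m)-n\varphi(m/n)}{\sqrt n}\xrightarrow{d}\sqrt{\nu(c_\infty)}\,\mathcal N.$$

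*Proof.* Parameters are evaluated at $c=m/n$, or at $c_\infty$ in limits. Put
$$A_V(x)=\sum_v(D_v(x)-k)^+,\qquad A_E(y)=\sum_e(B_e(y)-r)^+.$$
Their centred versions are
$$\bar A_V(x)=A_V(x)-n\mathbb E(\mathrm{Po}(hcx)-k)^+,\qquad \bar A_E(y)=A_E(y)-\mathbb EA_E(y).$$
Note that $\mathbb E\bar A_V(x)=O(1)$. Also let $Z_j=N\Pi_j-j$.

Equality in (6) gives $A_V(x_J)=J-k|K_V|$ and $A_E(y_J)=J-r|K_E|$. Therefore
$$X=A_V(x_J)+A_E(y_J)-J=n\Phi(x_J,y_J)+\bar A_V(x_J)+\bar A_E(y_J)+Z_J.\tag{8}$$

*Step 1: replacing the random arguments.* By (5) and Lemma 3, a.a.s. $n\Phi(x_J,y_J)=n\varphi(c)+O(n^{0.2})$.

Deleting one half-link changes $A_V(x)-A_V(q)$ by at most 1. It causes a change only if some half-link at the same vertex, possibly itself, has a mark between $x$ and $q$. This has probability $O(|x-q|)$. The Efron–Stein inequality gives
$$\operatorname{Var}(A_V(x)-A_V(q))=O(n|x-q|).$$

Cover the range $|x-q|=O(n^{-0.4})$ by a grid of mesh $n^{-0.55}$, which has $O(n^{0.15})$ points. At each point, Chebyshev's inequality gives $|\bar A_V(x)-\bar A_V(q)|\le n^{0.45}$ with probability $1-O(n^{-0.3})$. By monotonicity of $A_V$, the bound $O(n^{0.45})$ extends to the whole range. So $\bar A_V(x_J)=\bar A_V(q)+o_{\mathbb P}(\sqrt n)$. The same argument gives $\bar A_E(y_J)=\bar A_E(p)+o_{\mathbb P}(\sqrt n)$.

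By (P1), we may represent $\Pi_j$ as $\Gamma_{j+1}/\Gamma_{N+1}$, where the $\Gamma_i$ are partial sums of independent standard exponential variables. Then
$$Z_j=\frac N{\Gamma_{N+1}}\Big[(\Gamma_{j+1}-j)-\frac jN(\Gamma_{N+1}-N)\Big].$$
Put $Z=Z_{\lfloor Npq\rfloor}$. By Kolmogorov's maximal inequality, the maximum of $|Z_j-Z|$ over $|j-Npq|=O(n^{0.6})$ is $O_{\mathbb P}(n^{0.3})$. Also, $Z/\sqrt n$ is asymptotically centred normal with variance $hc\,pq(1-pq)$. Thus (8) becomes
$$X-n\varphi(c)-Z=\bar A_V(q)+\bar A_E(p)+o_{\mathbb P}(\sqrt n).\tag{9}$$

*Step 2: Poissonisation.* Extend the $N$ vertex-side pairs (vertex, mark) to an infinite independent sequence. Let $N'\sim\mathrm{Po}(N)$ be independent of everything else. Let $A'$ be $A_V(q)$ computed from the first $N'$ pairs, and put $\bar A'=A'-\mathbb EA'$. Then $A'$ is a sum of $n$ independent copies of $(D-k)^+$, and is independent of $A_E(p)$.

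Adding the $(i+1)$st pair increases $A_V(q)$ by 0 or 1. The conditional probability of an increase is $q$ times the fraction of vertices that already have at least $k$ marks below $q$. A.a.s. this is $pq+o(1)$, uniformly for $|i-N|\le n^{0.6}$. Given $N'$, the martingale part of $A'-A_V(q)$ has variance at most $|N'-N|$. Hence
$$\bar A'=\bar A_V(q)+pq(N'-N)+o_{\mathbb P}(\sqrt n).$$
With $W=pq(N'-N)-Z$, equation (9) becomes
$$\big(X-n\varphi(c)\big)+W=\bar A'+\bar A_E(p)+o_{\mathbb P}(\sqrt n).\tag{10}$$

By (P1), $W$ is independent of $H'_m$. The variable $W/\sqrt n$ is asymptotically centred normal with variance
$$hc\,p^2q^2+hc\,pq(1-pq)=\xi p.$$
The right side of (10), divided by $\sqrt n$, is asymptotically centred normal with variance $\nu+\xi p$. Dividing characteristic functions, we find that the characteristic function of $(X-n\varphi(c))/\sqrt n$ tends to $e^{-\nu t^2/2}$. This proves the convergence, and also that $\nu\ge0$.

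*Step 3: positivity.* Put $\lambda=hc$, and let $Y$ be the number of isolated vertices of $H'_m$. Let $d'_v$ count the pairs at $v$ among the first $N'$, and put
$$Y'=\sum_v\big(\mathbf 1\{d'_v=0\}+e^{-\lambda}d'_v\big).$$
Near time $N$, a new pair hits an isolated vertex with conditional probability $e^{-\lambda}+o(1)$. So the argument of Step 2 gives $Y'=Y+e^{-\lambda}N+o_{\mathbb P}(\sqrt n)$.

Suppose that $\nu(c_\infty)=0$. Then (10) gives $\bar A'+\bar A_E(p)=W+o_{\mathbb P}(\sqrt n)$. Since $W$ and $Y$ are independent, the joint Gaussian limit of $n^{-1/2}(\bar A'+\bar A_E(p),\,Y'-\mathbb EY')$ has covariance zero. But by the central limit theorem for independent summands, this covariance is
$$e^{-\lambda}\Big(\operatorname{Cov}\big((D-k)^+,D\big)-\mathbb E(D-k)^+\Big)=e^{-\lambda}\big(\xi p-\mathbb E(D-k)^+\big)=e^{-\lambda}k\,\mathbb P(D>k)>0.$$
This is a contradiction. ∎

## 4. Subsets of the core

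Call a core degree sequence *good* if it satisfies part 2 of Lemma 3, for some $c=m/n\in I$. In Lemmas 5–7 we condition on a good degree sequence and use (P2). All bounds are uniform over good sequences, for $n$ large. For $U\subseteq K$, let $\partial U$ be the number of links between $U$ and $K\setminus U$.

### 4.1 Small defects

**Lemma 5.** There are constants $\delta>0$ and $\rho<1$ such that, for $1\le s\le\delta n$, the probability that there is a defect $T$ with $\ell(T)=s$ is $O(\rho^s/n)$.

*Proof.* The links inside such a defect determine a set of $s$ half-links on each side. Let $i_u$ be the number of these half-links at the node $u$. Then $i_u=0$ or $i_u\ge\omega(u)+1$, and
$$\sum_{u:\,i_u>0}(i_u-2)=2s-2|T|\ge2.$$
Call a pair of $s$-sets of half-links *admissible* if its numbers $i_u$ satisfy these conditions. The two sets of a given pair are matched to each other with probability $1/\binom Js$.

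For $0<\zeta\le1/2$, put
$$P_u=\sum_{i\ge\omega(u)+1}\binom{d(u)}i\zeta^{i-2},\qquad a=\frac2J\sum_{v\in K_V}P_v,\qquad b=\frac2J\sum_{e\in K_E}P_e.$$
If $\omega(u)=1$, then $P_u=\binom{\kappa(u)+1}2+O(\zeta)$. If $\omega(u)\ge2$, then $P_u\le2^{\kappa(u)+\omega(u)}\zeta^{\omega(u)-1}=O(\zeta)$. Since the degree sequence is good,
$$a=\frac{k(k+1)\mathbb P(D=k+1)}{\xi p}+O(\zeta)+o(1)=\frac{\xi Q'(\xi)}p+O(\zeta)+o(1),$$
$$b=\frac{r(r+1)\mathbb P(B=r+1)}{hpq}+O(\zeta)+o(1)=\frac{pR'(p)}q+O(\zeta)+o(1).$$
By (4), we can fix $\zeta$ so that $a$ and $b$ are bounded away from zero and $\sqrt{ab}\le\rho_0$, for a constant $\rho_0<1$.

Put $\alpha=\sqrt{s/(aJ)}$, $\beta=\sqrt{s/(bJ)}$ and $z=\zeta/\max(\alpha,\beta)$. For small $\delta$ we have $z\ge1$. Give an admissible pair the weight
$$\prod_{v:\,i_v>0}\alpha^{i_v}z^{i_v-2}\prod_{e:\,i_e>0}\beta^{i_e}z^{i_e-2}\ \ge\ (\alpha\beta)^sz^2.$$
Since $\alpha z,\beta z\le\zeta$, the total weight is at most
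$$\prod_v(1+\alpha^2P_v)\prod_e(1+\beta^2P_e)\le e^s.$$
So there are at most $z^{-2}(e\rho_0J/s)^s$ admissible pairs.

Now use $\binom Js\ge(J-s)^s/s!$, $s!\le e\sqrt s\,(s/e)^s$ and $z^{-2}=O(s/n)$. The probability in question is
$$O\left(\frac{s^{3/2}}n\Big(\frac{\rho_0J}{J-s}\Big)^s\right).$$
Choose $\rho\in(\rho_0,1)$, and then choose $\delta$ small enough. ∎

### 4.2 Maximisers have small boundary

We use the following result. It is Theorem 1 of [11] with all link capacities equal to one, a case that goes back to [12].

**Theorem A (Lelarge; Leconte, Lelarge and Massoulié).** Let $G_n$ be bipartite graphs with sides 1 and 2 and an integer bound at each node. Let $\mu(G_n)$ be the maximum number of links in a subgraph whose degrees respect these bounds.

Suppose that $G_n$ converges locally weakly to the bipartite Galton–Watson tree with the following laws. A root on side $i$ has (degree, bound) distributed as $(\Delta_i,W_i)$, with finite means. Any other node on side $i$ has the degree-biased law, written $(\tilde\Delta_i+1,\tilde W_i)$.

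Then $\mu(G_n)$, divided by the number of nodes on side 2, converges to the infimum of
$$\mathbb E\min\{W_2,\mathrm{Bin}(\Delta_2,1-\alpha)\}+\frac{\mathbb E\Delta_2}{\mathbb E\Delta_1}\,\mathbb E\big[W_1\mathbf 1\{\mathrm{Bin}(\Delta_1,\beta)>W_1\}\big]$$
over all $\alpha,\beta\in[0,1]$ that satisfy
$$\alpha=\mathbb P(\mathrm{Bin}(\tilde\Delta_1,\beta)\ge\tilde W_1),\qquad \beta=\mathbb P(\mathrm{Bin}(\tilde\Delta_2,1-\alpha)<\tilde W_2).$$

**Lemma 6.** Fix $\eta>0$. With probability at least $1-n^{-2}$, every $U\subseteq K$ with $f(U)\ge f(K)^+$ has $\partial U\le\eta J$.

*Proof.* By passing to a subsequence of any putative counterexamples, we may assume that $m/n$ converges to some $c\in I$. It suffices to show that the failure probability is then $e^{-\Omega(n)}$.

The empirical degree laws on the two sides of $K$ converge, together with their means, to those of $D_V=(D\mid D>k)$ and $D_E=(B\mid B>r)$. For $z\in[0,1]$, define
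$$F_V(z)=\frac{\mathbb E(\mathrm{Bin}(D_V,z)-k)^+}{\mathbb ED_V}=\frac{\mathbb E(\mathrm{Po}(\xi z)-k)^+}{\xi p},$$
$$F_E(z)=\frac{\mathbb E(\mathrm{Bin}(D_E,z)-r)^+}{\mathbb ED_E}=\frac{\mathbb E(\mathrm{Bin}(h,pz)-r)^+}{hpq}.$$
Then $F_V'(z)=Q(\xi z)/p$ and $F_E'(z)=R(pz)/q$. Both derivatives are smooth increasing bijections of $[0,1]$, and $F_V'',F_E''>0$ on $(0,1)$.

By (3), $F_E'(F_V'(z))-z$ is first negative and then positive on $(0,1)$. The same is true of $F_V'(F_E'(z))-z$, because the two compositions are conjugate under the increasing map $F_V'$.

Label the two sides 1 and 2, **in either order**. Write $K_i,\kappa_i,D_i,F_i$ accordingly. Put
$$\Psi(z)=F_2(F_1'(z))+F_1(z)-zF_1'(z).$$
Then $\Psi(0)=0$ and
$$\Psi(1)=1-\frac k{\mathbb ED_V}-\frac r{\mathbb ED_E}=\lim\frac{f(K)}J.$$
Since $\Psi'(z)=F_1''(z)\big(F_2'(F_1'(z))-z\big)$, the function $\Psi$ first decreases strictly and then increases strictly. Therefore
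$$\Psi(z)<\Psi(1)^+\qquad(0<z<1).\tag{11}$$

*Percolation.* Delete each link inside $K$ independently with probability $\varepsilon$, and call the resulting graph $G_\varepsilon$. Give each node of $K_1$ the bound $\kappa_1$. Give each $u\in K_2$ the bound $\omega(u)=d(u)-\kappa_2$, where $d(u)$ is its degree before the deletion. Put
$$\Lambda_\varepsilon=\omega(K_2)-\mu(G_\varepsilon).$$

By the standard local convergence of the configuration model, $G_\varepsilon$ converges locally, in probability, to the tree of Theorem A with
$$\Delta_i=\mathrm{Bin}(D_i,1-\varepsilon),\qquad W_1=\kappa_1,\qquad W_2=D_2-\kappa_2.$$
The $o_{\mathbb P}(n)$ parallel links may be discarded. Theorem A applies along almost surely convergent subsequences. Since $0\le\Lambda_\varepsilon\le J$, it also gives the limit of $\mathbb E\Lambda_\varepsilon/J$.

Put $z=(1-\varepsilon)\beta$. The first constraint in Theorem A then reads $\alpha=F_1'(z)$. Moreover,
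$$\frac{\mathbb E\big(W_2-\mathrm{Bin}(\Delta_2,1-\alpha)\big)^+}{\mathbb ED_2}=F_2\big(\alpha+\varepsilon(1-\alpha)\big),\qquad \frac{\kappa_1\mathbb P(\mathrm{Bin}(D_1,z)>\kappa_1)}{\mathbb ED_1}=zF_1'(z)-F_1(z).$$
Dropping the second constraint and applying Taylor's theorem to $F_2$, we obtain
$$\lim_n\frac{\mathbb E\Lambda_\varepsilon}J\le\max_{0\le z\le1}\big(\Psi(z)+\varepsilon g(z)\big)+O(\varepsilon^2),\qquad g(z)=(1-F_1'(z))\,F_2'(F_1'(z)).$$
The function $g$ is continuous, and $g(0)=g(1)=0$. Outside any neighbourhood of the two endpoints, (11) holds with a uniform gap. Hence
$$\lim_n\frac{\mathbb E\Lambda_\varepsilon}J\le\Psi(1)^++o(\varepsilon)\qquad(\varepsilon\to0).\tag{12}$$

*The boundary.* Let $\partial_2U$ count the links between $U\cap K_2$ and $K_1\setminus U$ before the deletion. Every link either meets $U\cap K_1$, or meets $K_2\setminus U$, or is one of these. So
$$\mu(G_\varepsilon)\le\kappa_1|U\cap K_1|+\omega(K_2\setminus U)+\#\{\text{retained links counted by }\partial_2U\}.$$
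Since $d(U\cap K_2)=\ell(U)+\partial_2U$, this rearranges to
$$\Lambda_\varepsilon\ge f(U)+\#\{\text{deleted links counted by }\partial_2U\}.$$
Averaging over the deletions, with the graph on $K$ fixed, shows that $\mathbb E\Lambda_\varepsilon\ge\mathbb EY_\varepsilon$, where
$$Y_\varepsilon=\max_{U\subseteq K}\big(f(U)+\varepsilon\,\partial_2U\big).$$

Exchanging the partners of two half-links changes $Y_\varepsilon$ by at most 2. Fix $\varepsilon$ so small that the term $o(\varepsilon)$ in (12) is below $\varepsilon\eta/4$. Azuma's inequality for a uniform matching gives
$$Y_\varepsilon\le f(K)^++\varepsilon\eta J/2$$
with probability $1-e^{-\Omega(n)}$. On this event, $f(U)\ge f(K)^+$ implies $\partial_2U\le\eta J/2$. Adding the bounds for the two orders of the sides proves the lemma. ∎

### 4.3 Expansion and sparsity

Since $kr\ge2$,
$$\frac1{k+1}+\frac1{r+1}\le\frac56.\tag{13}$$

**Lemma 7.** For each $\delta'\in(0,1)$ there is $\eta>0$ such that, with probability $1-e^{-\Omega(n)}$, every $U\subseteq K$ with $d(U)\ge\delta'J$ and $d(K\setminus U)\ge\delta'J$ has $\partial U>\eta J$.

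*Proof.* Let $\mathcal H$ be the binary entropy function, with natural logarithms, and take $\eta\le\delta'/3$. For a violating set $U$, put $a=d(U\cap K_V)$, $b=d(U\cap K_E)$ and $s=\ell(U)$. Then $(a-s)+(b-s)\le\eta J$. So $|a-b|\le\eta J$, and both $a/J$ and $b/J$ lie in $[\delta'/3,1-\delta'/3]$.

For $z>0$, the quantity $(1+z^d)^{1/d}$ decreases in $d$. Hence the number of subsets of $K_V$ with degree sum $a$ is at most
$$\inf_{z>0}z^{-a}\prod_{v\in K_V}(1+z^{d(v)})\le\inf_{z>0}z^{-a}(1+z^{k+1})^{J/(k+1)}=e^{J\mathcal H(a/J)/(k+1)}.$$
Similarly, at most $e^{J\mathcal H(b/J)/(r+1)}$ subsets of $K_E$ have degree sum $b$. For a given $U$,
$$\mathbb P(\ell(U)=s)=\binom a{a-s}\binom{J-a}{b-s}\Big/\binom Jb\le(J+1)\,e^{J(2\mathcal H(\eta)-\mathcal H(b/J))}.$$
We also have $|\mathcal H(a/J)-\mathcal H(b/J)|\le\mathcal H(\eta)$. Summing over $a,b,s$ and using (13), the expected number of violating sets is at most
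$$(J+1)^4\exp\Big(J\big(3\mathcal H(\eta)-\tfrac16\mathcal H(\delta'/3)\big)\Big).$$
This is exponentially small when $\eta$ is small enough. ∎

The next lemma concerns the whole incidence graph, without conditioning.

**Lemma 8.** Fix $C>0$. There is $\delta_1>0$ such that, for every fixed $s_0$, the incidence graph of $H'_{\lfloor Cn\rfloor}$ a.a.s. has the following properties.

1. Every $U$ with $1\le|U|\le\delta_1n$ has $\ell(U)<6|U|/5$.
2. Every $U$ with $|U|\le s_0$ has $\ell(U)\le|U|$.

*Proof.* There are at most $(e(C+1)n/t)^t$ sets of $t\le n$ nodes. The edge nodes of such a set have at most $ht$ positions, and each position falls in the set with probability at most $t/n$. So the set spans at least $s$ links with probability at most $2^{ht}(t/n)^s$.

For part 1, the union bound is $\sum_{t\le\delta_1n}\big(O(1)(t/n)^{1/5}\big)^t$, which is $o(1)$ for small $\delta_1$. For part 2, it is $O(1/n)$. ∎

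## 5. Proof of Theorem 1

### 5.1 Linearly many edges

**Proposition 9.** For every fixed $C$, a.a.s. $\operatorname{def}(H'_m)=X(H'_m)^+$ for all $m\le Cn$. The same holds for $H_m$.

*Proof.* We may assume $C>c^*$. Fix $c_1\in(c_0,c^*)$ and take $I=[c_1,C]$. Take $\delta,\rho$ from Lemma 5 and $\delta_1$ from Lemma 8. Put $\delta'=\min\{1/2,\ \delta/(hC),\ \delta_1/(hC)\}$, and take $\eta$ from Lemma 7. Fix $s_0$.

We take a union bound over the $O(n)$ times $m$ with $m/n\in I$. Outside an event of probability $O(\rho^{s_0})+o(1)$, the following hold at all these times:

- the core degree sequence is good (Lemma 3);
- no defect $T$ has $s_0<\ell(T)\le\delta n$ (Lemma 5);
- the conclusions of Lemmas 6 and 7 hold;
- the conclusions of Lemma 8 hold, since they pass to subgraphs.

Suppose that the identity nevertheless fails at one of these times. By (1), a minimal maximiser $U\subseteq K$ then has $f(U)>f(K)^+$.

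Every $u\in U$ has more than $\kappa(u)$ links into $U$. So (13) gives $|U|\le5\ell(U)/6$. By part 1 of Lemma 8, $d(U)\ge|U|>\delta_1n$.

The set $K\setminus U$ contains a defect $T$. Since $\ell(T)>|T|$, part 2 of Lemma 8 gives $\ell(T)>s_0$. Hence $\ell(T)>\delta n$, and so $d(K\setminus U)>\delta n$.

As $J\le hCn$, Lemma 7 gives $\partial U>\eta J$. This contradicts Lemma 6. Since $s_0$ is arbitrary, the identity holds a.a.s. for all $m$ with $m/n\in I$.

At $m_1=\lceil c_1n\rceil$, we have $X(H'_{m_1})<0$ a.a.s., by Proposition 4 and $\varphi(c_1)<0$. So $H'_{m_1}$ is a.a.s. orientable. For all $m\le m_1$ we then have $\operatorname{def}(H'_m)=0$, and $X(H'_m)\le0$ by (1). This proves the proposition for $H'_m$.

Finally, the probability that the first $\lfloor Cn\rfloor$ edges of $H'$ form distinct $h$-element sets is
$$\prod_{0\le i<\lfloor Cn\rfloor}\frac{h!\left(\binom nh-i\right)}{n^h}=(1-O(1/n))^{Cn}=\Omega(1).$$
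Conditional on this event, they are distributed as the first edges of the process $(H_m)$. So a.a.s. statements about this time range transfer to $(H_m)$. ∎

### 5.2 The rest of the process

Let $C$ be a large constant, and put $m_0=\lceil Cn\rceil$. Let $K_0$ be the core of $H_{m_0}$, and let $S_0$ be its vertex set. By Proposition 9, a.a.s. the identity holds for all $m\le2m_0$. Since $wm_0>kn$, the deficiency at time $m_0$ is positive, so a.a.s. $K_0$ maximises $f$ at that time. By Lemma 3 and the same transfer, a.a.s. $|S_0|\ge n/2$.

Assume these properties, and suppose that the identity fails at some $m>2m_0$. Let $K\supseteq K_0$ be the core of $H_m$, and let $U\subseteq K$ be a maximiser. By supermodularity,
$$f(U\cup K_0)\ge f(U)+f(K_0)-f(U\cap K_0)\ge f(U)>f(K).$$
So there is a defect $T$ disjoint from $K_0$. Let $S$ be its set of vertex nodes, and put $t=|S|\ge1$.

Call an edge an *anchor* if it has one vertex in $S$ and $h-1$ vertices in $S_0$. Every anchor of $H_m$ belongs to $K$. No anchor belongs to $T$, because every node of a defect has at least two links into it. If there are $a$ anchors, then
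$$\ell(T)>\omega(T)\ge d(S)-kt\ge\ell(T)+a-kt.$$
Thus $H_m$ has fewer than $kt$ anchors.

Take a spanning tree of $T$, add two further links, and delete the edge nodes of degree one. What remains consists of $S$, some number $s$ of edge nodes of degree at least two, and $s+t+1$ links. In particular, $s\le t+1$. Call this a *pattern*. It specifies $S$, the indices of $s$ edges, and a subset of $S$ that each of these edges must contain.

Let $M=2^jm_0\le n^{3/2}$ with $j\ge1$, and consider the times $m\in(M,2M]$. Fix a pattern with indices at most $2M$. Let $\mathcal E$ be the event that the pattern is present, $|S_0|\ge n/2$, $S\cap S_0=\emptyset$, and $H_M$ has fewer than $kt$ anchors. Expose the edges in order.

- At a prescribed index, the edge contains $i$ specified vertices with conditional probability at most $2(h/n)^i$.
- There are at least $M/4$ unprescribed indices in $(m_0,M]$. At each of them $S_0$ is already known. If $S_0$ is as required and fewer than $kt$ anchors are present, the new edge is an anchor with conditional probability at least
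$$\frac{t\binom{\lceil n/2\rceil}{h-1}-kt}{\binom nh}\ge\frac{b_0t}n.$$
Here $b_0>0$ depends only on $h$ and $k$.

To combine these bounds, form a product with one factor for each of these indices. At a prescribed index, use the indicator of the required containment. At an unprescribed index in $(m_0,M]$, use $e^{-\mathbf 1\{\text{the edge is an anchor}\}}$ if the conditions in the second item hold, and 0 otherwise. Each factor of the second kind has conditional mean at most $1-b_0t/(2n)$. On $\mathcal E$, the product is at least $e^{-kt}$. Therefore
$$\mathbb P(\mathcal E)\le2^s(h/n)^{s+t+1}\exp\Big(kt-\frac{b_0tM}{8n}\Big).$$

For given $s$ and $t$, the number of patterns is at most
$$\frac{n^t}{t!}\,\frac{(2M)^s}{s!}\,h^s\,t^{s+t+1}.$$
Use $t^t/t!\le e^t$ and $t^s/s!\le e^t$, and sum over $s\le t+1$, over $t$ and over $M$. The total probability is at most
$$\frac1n\sum_{M}\sum_{t\ge1}\Big[\Big(\frac{C_1M}n\Big)^2e^{k-b_0M/(8n)}\Big]^t,$$
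where $C_1$ depends only on $h$. Since $M/n\ge2^jC$, this is $O(1/n)$ when $C$ is large.

These intervals cover all times in $(2m_0,M_1]$, where $M_1$ is the first number of the form $2^jm_0$ that exceeds $n^{3/2}$. A failure after time $M_1$ would give a set $S$, disjoint from $S_0$, with fewer than $k|S|$ anchors in $H_{M_1}$. The same estimate, without a pattern, bounds the probability of this by
$$\sum_{t\ge1}n^t\exp\big(kt-b_0t\sqrt n/8\big)=o(1).$$
This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

From the edge sequence of $H'$, discard every edge that has a repeated vertex or equals an earlier edge as a set. What remains is distributed as the process $(H_m)$. The expected number of edges discarded among the first $O(n)$ is $O(1)$.

Let $m=O(n)$, and put $m'=m+\lceil\log n\rceil$ and $X'=X(H'_{m'})$. A.a.s. $H_m$ is obtained from $H'_{m'}$ by deleting $\lceil\log n\rceil$ edges. Deleting an edge lowers the deficiency by an amount between 0 and $w$. So Proposition 9 gives, a.a.s.,
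$$(X')^+-w\lceil\log n\rceil\le\operatorname{def}(H_m)\le(X')^+.\tag{14}$$

Suppose that $m/n\to c>c^*$. Then $X'>0$ a.a.s., and $n\varphi(m'/n)=n\varphi(m/n)+O(\log n)$. Part 3 follows from (14) and Proposition 4.

Now let $m=c^*n+x\sqrt n+o(\sqrt n)$. By (5), $n\varphi(m'/n)=\gamma(c^*)x\sqrt n+o(\sqrt n)$. Proposition 4 gives
$$X'/\sqrt n\xrightarrow{d}\gamma(c^*)(x+\sigma\mathcal N).$$
Together with (14), this proves part 2.

By (14), up to an event of probability $o(1)$, $H_m$ is orientable when $X'\le0$ and is not orientable when $X'>w\lceil\log n\rceil$. Since $\sigma>0$, the limit above has no atom at zero. Therefore
$$\mathbb P(\tau\le m)\to\mathbb P(x+\sigma\mathcal N>0)=\mathbb P(\sigma\mathcal N\le x).$$
This proves part 1. ∎
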